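# A one-page proof of Coja-Oghlan's upper bound on the k-colorability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan proved that the random graph of average degree $d>2k\ln k-\ln k-1+o_k(1)$ is with high probability not $k$-colorable. The known proofs count covers or use the interpolation method from spin glass theory. We give a one-page elementary proof, with an explicit error term valid for every $k\ge3$. It counts the rigid colorings of Achlioptas and Molloy, using one tangent-line inequality that makes the sum over all colorings factorize.

## 1. Introduction

Let $G(n,m)$ be the uniformly random graph on $[n]=\{1,\dots,n\}$ with $m=\lceil dn/2\rceil$ edges. Throughout, $d>0$ and $k\ge3$ are fixed as $n\to\infty$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$ and $k$. We write $o_k(1)$ for a quantity that tends to $0$ as $k\to\infty$, and "w.h.p." for "with probability tending to $1$ as $n\to\infty$".

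### Previous results

The expected number of $k$-colorings shows that $G(n,m)$ is w.h.p. not $k$-colorable when $d>2k\ln k-\ln k$. In the other direction, Coja-Oghlan and Vilenchik [6], improving on Achlioptas and Naor [3], showed that it is w.h.p. $k$-colorable when $d<2k\ln k-\ln k-2\ln2-o_k(1)$.

The best known asymptotic upper bound is due to Coja-Oghlan [5, Theorem 1.1]: $G(n,m)$ is w.h.p. not $k$-colorable when

$$
d>2k\ln k-\ln k-1+o_k(1). \tag{1}
$$

This matches the threshold predicted by Krzakala, Pagnani and Weigt [13]. I know of two proofs of (1).

* **Covers.** The original proof [5] shows that all colorings are nearly balanced. It then uses a core construction, large deviations and expansion to show that every coloring has mostly frozen vertices. Finally, it bounds the expected number of the resulting partial colorings, called covers, by Poissonization.
* **Interpolation.** Ayre, Coja-Oghlan and Greenhill [4] deduce (1) by a short calculation from a variational bound. They prove that bound by adapting the Panchenko–Talagrand interpolation scheme to the Potts antiferromagnet.

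Dani, Moore and Olson [7] had earlier obtained the bound (1) for a different model, in which each edge carries a random permutation of the colors. They use a weighted first moment and an isoperimetric inequality. Their calculation relies on the independence supplied by the permutations.

### What is new

We give an elementary, self-contained proof of the following explicit form of (1).

**Theorem.** *Let $k\ge3$ and*

$$
D_k=2k\ln k-\ln k-1+\frac{10\ln^2k}{2k-1}.
$$

*For every fixed $d>D_k$,*

$$
\Pr[G(n,m)\text{ is }k\text{-colorable}]\le O(\sqrt n)\,\exp\Big(-\frac{2k-1}{4k^2}\,(d-D_k)\,n\Big).
$$

In particular, the sharp threshold sequence $d_{k\text{-col}}(n)$ of Achlioptas and Friedgut [1], measured in average degree, satisfies

$$
\limsup_{n\to\infty}d_{k\text{-col}}(n)\le D_k=2k\ln k-\ln k-1+o_k(1).
$$

This is the main theorem of [5].

The proof counts *rigid* colorings, in which no vertex can be moved to a smaller color. These were introduced by Achlioptas and Molloy [2], following a similar idea for satisfiability [8, 12]. They were analyzed further for $k=3$ in [9, 10, 11]. Dani, Moore and Olson [7] noted a heuristic correspondence between them and their own weighted count. The introduction of [5] considers rigid colorings and sets them aside, remarking that the improvement they give "appears to diminish for larger $k$".

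Our contribution is to show that rigid colorings already give the full bound (1), and that they can be counted with no optimization over the sizes of the color classes. Beyond Stirling's formula and the Cauchy–Schwarz inequality, the proof uses only first- and second-order Taylor bounds for $\exp$ and $\ln$.

## 2. Proof of the theorem

Put

$$
L=\ln k,\qquad b=\frac{1+2L}{k^2},\qquad a=\Big(1+\frac1{k^2}\Big)\Big(1-\frac1k\Big),\qquad S=\sum_{i=0}^{k-1}e^{-bi}.
$$

The convex function $e^{-y}$ lies above its tangent at $y=2L$, that is, $e^{-y}\ge b-y/k^2$. Hence, for all $y\ge0$,

$$
e^y-1=e^y(1-e^{-y})\le\exp(y-e^{-y})\le\exp\big((1+k^{-2})\,y-b\big). \tag{2}
$$

**Step 1: rigid colorings.** Call a proper coloring $\sigma:[n]\to[k]$ of a graph *rigid* if every vertex $v$ has a neighbor of each color $j<\sigma(v)$. Every $k$-colorable graph has a rigid coloring: take a proper coloring that minimizes $\sum_v\sigma(v)$.

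Fix any map $\sigma:[n]\to[k]$, and let $n_j=|\sigma^{-1}(j)|$. For each vertex $v$ and each color $j<\sigma(v)$, consider the *star* $\{vw:\sigma(w)=j\}$, a set of $n_j$ vertex pairs. Each pair of differently colored vertices lies in exactly one star, centered at its endpoint of larger color.

The graphs for which $\sigma$ is a rigid coloring are exactly those obtained by choosing a nonempty set of edges from each star. Thus, for any $x>0$,

$$
\sum_{G:\ \sigma\text{ rigid for }G}x^{|E(G)|}=\prod_{v\in[n]}\ \prod_{j<\sigma(v)}\big((1+x)^{n_j}-1\big). \tag{3}
$$

(If some star is empty, both sides are zero.)

**Step 2: summing over all colorings.** By $1+x\le e^x$ and (2), each factor in (3) is at most $\exp\big((1+k^{-2})xn_j-b\big)$. There are $\sum_v(\sigma(v)-1)$ stars. By Cauchy–Schwarz, their total size is

$$
\sum_{j<i}n_in_j=\frac12\Big(n^2-\sum_i n_i^2\Big)\le\Big(1-\frac1k\Big)\frac{n^2}{2}.
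$$

So (3) is at most

$$
e^{axn^2/2}\prod_{v\in[n]}e^{-b(\sigma(v)-1)}.
$$

The sum of this expression over all maps $\sigma:[n]\to[k]$ is exactly $e^{axn^2/2}S^n$. Therefore the number $C$ of $k$-colorable graphs on $[n]$ with $m$ edges satisfies $Cx^m\le e^{axn^2/2}S^n$. Taking $x=2m/(an^2)$ gives

$$
C\le\Big(\frac{en^2}{2m}\Big)^m a^mS^n.
$$

Since $m=O(n)$, Stirling's formula shows that the number of all graphs on $[n]$ with $m$ edges is

$$
\binom{\binom n2}{m}\ge\frac{\big(\binom n2-m\big)^m}{m!}=\Omega(n^{-1/2})\Big(\frac{en^2}{2m}\Big)^m.
$$

Dividing, and using $m=dn/2+O(1)$, we obtain

$$
\Pr[G(n,m)\text{ is }k\text{-colorable}]\le O(\sqrt n)\,\big(a^{d/2}S\big)^n. \tag{4}
$$

**Step 3: the constants.** First,

$$
\ln a\le\frac1{k^2}-\frac1k-\frac1{2k^2}=-\frac{2k-1}{2k^2}. \tag{5}
$$

Next, we use $e^{-z}\le1-z+z^2/2$ for $z\ge0$, together with $\sum_{i=0}^{k-1}i^2\le k^3/3$. These give

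$$
S\le k\Big(1-\frac{b(k-1)}2+\frac{b^2k^2}6\Big).
$$

Taking logarithms and using $\ln(1+z)\le z$,

$$
\begin{aligned}
4k^2\ln S&\le4k^2L-2(k-1)(1+2L)+\tfrac23(1+2L)^2\\
&=(2k-1)\big((2k-1)L-1\big)+\tfrac13(5+17L+8L^2)\\
&\le(2k-1)D_k.
\end{aligned} \tag{6}
$$

The last inequality holds because $L\ge1$, so that $5+17L+8L^2\le30L^2$. By (5) and (6),

$$
\ln\big(a^{d/2}S\big)\le-\frac{2k-1}{4k^2}\,(d-D_k).
$$

Substituting this into (4) proves the theorem. ∎

## 3. Remarks

**The binomial model.** The graph $G(n,d/n)$ is also w.h.p. not $k$-colorable for $d>D_k$. Choose $d'$ with $D_k<d'<d$. W.h.p. $G(n,d/n)$ has at least $m'=\lceil d'n/2\rceil$ edges. Conditional on this event, a uniformly random set of $m'$ of its edges is distributed as $G(n,m')$, and the theorem applies to that subgraph.

**Where the $-1$ comes from.** This paragraph is intuition only and is not used in the proof. At $d=2k\ln k-\ln k-c$, the expected number of $k$-colorings is about $\exp(cn/2k)$. Given a balanced proper coloring, there are about $kn/2$ stars, and each contains no edge with probability about $e^{-d/k}\approx k^{-2}$. Rigidity therefore costs a factor of about $\exp(-n/2k)$, which outweighs the number of colorings when $c<1$. This also explains the point of tangency in (2): a typical star contains about $2\ln k$ edges.

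**Scope.** The earlier methods yield further results that are not reproved here. The paper [5] also shows that near the threshold every coloring has many frozen vertices. The paper [4] gives better numerical bounds for small $k$ and also treats random regular graphs.
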